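\documentclass{amsart}

\usepackage{amsfonts,amsthm,amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\var}{var}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\M}{\mathcal M}
\newcommand{\K}{\mathcal K}
\newcommand{\ug}{{\underline\gamma}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title[A short proof of a multifractal formula]{A short proof of the
multifractal formula for expanding interval maps with infinitely many
branches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an expanding interval map with infinitely many full branches, Fan,
Jordan, Liao and Rams found the Hausdorff dimension of the set on which
countably many Birkhoff averages have prescribed limits. We give a short
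elementary proof of both of their formulas under the original hypotheses.
The general formula is reduced to a statement about finite sets of words.
The exact formula for bounded potentials then comes from Fatou's lemma.
No thermodynamic formalism is used.
\end{abstract}

\maketitle

\section{Setting}

Given a map $T$ and a real function $\phi$, called a potential, write
\[
S_n\phi=\sum_{j=0}^{n-1}\phi\circ T^j,\qquad A_n\phi=\frac1nS_n\phi .
\]
Multifractal analysis asks for the Hausdorff dimension of the set of points
at which the averages $A_n\phi$ tend to a given value.

The question goes back to Besicovitch \cite{Bes} and Eggleston \cite{Egg}.
For expanding maps with finitely many branches the answer is the largest
ratio of entropy to Lyapunov exponent among the invariant measures with the
prescribed integrals \cite{BS,FFW,FLW,Ols}. With infinitely many branches
this can fail, as was seen for frequencies of digits in \cite{FLM,FLMW};
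a single potential is studied in \cite{IJ}. Fan, Jordan, Liao and Rams
\cite{FJLR} settled the case of countably many potentials in the two
theorems stated below. There are versions for non-conformal systems by Reeve
\cite{Ree} and by K\"aenm\"aki and Reeve \cite{KR}, for non-uniformly
expanding maps by Jaerisch and Takahasi \cite{JT}, and for general Markov
codings by Rush \cite{Rus}. Our purpose is to give a simpler proof of the
two theorems of \cite{FJLR}.

Let $I_a$, $a\in\N$, be disjoint subintervals of $[0,1]$ and let
$T_a:\overline{I_a}\to[0,1]$ be $C^1$ bijections with $|T_a'|\ge\xi>1$.
Put $T=T_a$ on $\overline{I_a}$, choosing one of the two branches at a common
endpoint. For a word $w=w_1\cdots w_n\in\N^n$ put
\[
g_w=T_{w_1}^{-1}\circ\cdots\circ T_{w_n}^{-1},\qquad C_w=g_w([0,1]).
\]
Let $\sigma$ be the shift on $\Sigma=\N^\N$, let $\Pi(\omega)$ be the single
point of $\bigcap_nC_{\omega_1\cdots\omega_n}$, and let
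$\Lambda=\Pi(\Sigma)$. Fix potentials $\phi_i:\Lambda\to\R$, $i\in\N$. We
assume throughout that $\log|T'|$ and each $\phi_i$ have variations
uniformly converging to $0$ (Definition~\ref{def:var}). The potentials may
be unbounded in both directions. For $\ug=(\gamma_i)\in\R^\N$ the level set
is
\[
\Lambda_\ug=\Big\{x\in\Lambda:\lim_{n\to\infty}A_n\phi_i(x)=\gamma_i
\text{ for all }i\in\N\Big\}.
\]

Let $\M(T)$ denote the invariant probability measures on $\Lambda$, and write
$h(\mu)$ for the entropy and $\lambda(\mu)=\int\log|T'|\dd\mu$ for the
Lyapunov exponent. A condition on $\int\phi_i\dd\mu$ always includes the
integrability of $\phi_i$. Let $Z_0\subset\R^\N$ be the set of vectors
$(\int\phi_i\dd\mu)_{i\in\N}$ with $\mu\in\M(T)$, and let $Z$ be its closure
in the product topology. Define
\[
\alpha_1(\ug)=\lim_{\varepsilon\to0}\lim_{k\to\infty}
\sup_{\mu\in\M(T)}\left\{\frac{h(\mu)}{\lambda(\mu)}:
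\Big|\int\phi_i\dd\mu-\gamma_i\Big|<\varepsilon\ \ \forall i\le k,\
h(\mu)<\infty\right\},
\]
define $\alpha_2(\ug)$ in the same way using only ergodic measures, and put
\[
\alpha_3(\ug)=\sup_{\mu\in\M(T)}\left\{\frac{h(\mu)}{\lambda(\mu)}:
\int\phi_i\dd\mu=\gamma_i\ \ \forall i\in\N,\ h(\mu)<\infty\right\}.
\]
The ratio is $0$ when $\lambda(\mu)=\infty$, and an empty supremum is $0$.

\begin{thm}[{\cite[Theorem 1.1]{FJLR}}]\label{main0}
If $\ug\notin Z$ then $\Lambda_\ug$ is empty. If $\ug\in Z$ then
\[
\dim\Lambda_\ug=\alpha_1(\ug)=\alpha_2(\ug).
\]
\end{thm}

For bounded potentials the limits can be removed at the price of one more
exponent,
\[
s_\infty=\inf\Big\{s\ge0:\sum_{a\in\N}|I_a|^s<\infty\Big\}.
\]

\begin{thm}[{\cite[Theorem 1.2]{FJLR}}]\label{main}
Suppose that every $\phi_i$ is bounded. Then
\[
\dim\Lambda_\ug=
\begin{cases}
\max\{s_\infty,\alpha_3(\ug)\}&\text{if }\ug\in Z_0,\\
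s_\infty&\text{if }\ug\in Z\setminus Z_0.
\end{cases}
\]
\end{thm}

The lower bound in \cite{FJLR} concatenates measures in the manner of
\cite{GR}, and controls typical points by the ergodic theorem and a central
limit estimate. Theorem~\ref{main} is then deduced using the variational
principle for pressure and a semicontinuity property of $h/\lambda$, which
is proved by truncating the alphabet. The later proofs cover more general
systems and rely on more theory. That of \cite{JT} uses a Moran construction
and thermodynamic formalism for induced systems, and its main formula keeps
the limits in $k$ and $\varepsilon$. That of \cite{Rus} gets the
semicontinuity from suspension spaces and the results of \cite{ITV} on escape
of entropy.

Here every step goes through one finite object: a set $W$ of words of equal
length, along each of which the first $k$ averages are within $1/k$ of their
targets, and for which $\sum_{w\in W}\min|g_w'|^s\ge1$. Both properties
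survive concatenation with no loss. So $W$ gives an ergodic measure with
$h\ge s\lambda$, and a sequence of such sets gives a Cantor set lying
entirely inside $\Lambda_\ug$. The exponent $s_\infty$ appears on appending
one free letter to a long word, and the semicontinuity argument is replaced
by the inequality $\log x\le x$ and Fatou's lemma. We need neither the
ergodic theorem nor the Shannon--McMillan--Breiman theorem, and neither
pressure nor Gibbs measures. The individual devices have earlier sources,
which are named where they are used; the contribution is the short route
through them.

Section 2 contains the distortion estimates and the definition of the sets
$W$, and Section 3 relates these sets to measures and to Cantor sets.
Theorem~\ref{main0} is proved in Section 4 and Theorem~\ref{main} in
Sections 5 and 6. Section 7 gives two examples. From now on $\ug$ is fixed,
and we use the following notation.
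\begin{itemize}
\item $|w|$, $[w]$ : the length of a word $w$ and its cylinder in $\Sigma$.
\item $|J|$ : the length of an interval $J$.
\item $r_w=\min_{[0,1]}|g_w'|$, a positive number.
\item $\M_k$ : the invariant probability measures $\mu$ with
$|\int\phi_i\dd\mu-\gamma_i|<1/k$ for all $i\le k$.
\end{itemize}
By monotonicity, $\alpha_1(\ug)$ and $\alpha_2(\ug)$ are the infima over $k$
of the corresponding suprema over $\M_k$.

\section{Distortion and admissible exponents}

Let $E$ be the countable set formed by the common endpoints of two intervals
$\overline{I_a}$ and their images under the maps $g_w$. It contains every
point with more than one coding.

\begin{defn}\label{def:var}
Let $\var_n\phi$ be the supremum of $|\phi(x)-\phi(y)|$ over all $w\in\N^n$
and all $x,y\in C_w\setminus E$ in the domain of $\phi$. The function $\phi$
has \emph{variations uniformly converging to $0$} if $\var_1\phi<\infty$ and
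$\var_n\phi\to0$.
\end{defn}

The domain of $\log|T'|$ is $\bigcup_a\overline{I_a}$, so its variations are
taken over whole intervals. This is also how the hypothesis is used in
\cite[Lemma 2.3]{FJLR}.

We first pass to $\Sigma$. Away from the countable sets $E$ and $\Pi^{-1}E$,
the map $\Pi$ is a bijection conjugating $\sigma$ to $T$. An orbit that meets
$E$ later falls into $\{0,1\}$, which is disjoint from $E$, and stays there.
Thus orbits of $T$ and $\sigma$ meet $E$ and $\Pi^{-1}E$ only finitely often,
and invariant measures vanish on these sets. We may therefore identify the
invariant measures of $T$ and $\sigma$. Let $f_i$ be the continuous extension
of $\phi_i\circ\Pi$ from $\Sigma\setminus\Pi^{-1}E$ to $\Sigma$, and put
\[
\psi(\omega)=\log|T_{\omega_1}'(\Pi\omega)|,\qquad
X=\{\omega\in\Sigma:A_nf_i(\omega)\to\gamma_i\text{ for all }i\}.
\]
Then $\Lambda_\ug$ and $\Pi(X)$ agree outside $E$. So they have the same
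dimension and, since orbits leave $E$, one is empty if and only if the other
is.

Each $f_i$ is bounded on each cylinder $[a]$, and the oscillation of $S_nf_i$
on a cylinder of length $n$ is at most
\begin{equation}\label{eq:osc}
D_n(f_i):=\sum_{j=1}^n\var_j\phi_i=o(n).
\end{equation}
Similarly put $D_n=\sum_{j=1}^n\var_j\log|T'|=o(n)$.

\begin{lem}\label{lem:dist}
For all words $u,v$ and all $w\in\N^n$:
\begin{enumerate}
\item $r_ur_v\le r_{uv}$ and $r_w\le|C_w|\le\xi^{-n}$;
\item $|C_w|\le e^{D_n}r_w$ and $r_w\le e^{nD_1}r_{w_1}\cdots r_{w_n}$;
\item $S_n\psi\le-\log r_w\le S_n\psi+D_n$ on $[w]$.
\end{enumerate}
\end{lem}

\begin{proof}
The chain rule gives
$-\log|g_w'(y)|=\sum_{j=1}^n\log|T_{w_j}'(g_{w_j\cdots w_n}y)|$. By
continuity, the $j$th term oscillates on $[0,1]$ by at most
$\var_{n-j+1}\log|T'|$. Hence $r_w\le|g_w'|\le e^{D_n}r_w$. Parts (1) and (2)
now follow from the chain rule and the mean value theorem. Part (3) follows
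because $S_n\psi(\omega)=-\log|g_w'(\Pi\sigma^n\omega)|$ for $\omega\in[w]$.
\end{proof}

For an invariant measure $\mu$ put
\[
H_n(\mu)=-\sum_{|w|=n}\mu[w]\log\mu[w],\qquad
L_n(\mu)=-\sum_{|w|=n}\mu[w]\log r_w .
\]
The entropy is $h(\mu)=\lim H_n(\mu)/n$, and it is finite exactly when
$H_1(\mu)$ is. Subadditivity of $H_n$ and Lemma~\ref{lem:dist}(3) give
\begin{equation}\label{eq:HL}
nh(\mu)\le H_n(\mu),\qquad
n\lambda(\mu)\le L_n(\mu)\le n\lambda(\mu)+D_n .
\end{equation}

\begin{defn}
A word $w$ is \emph{$k$-good} if $|A_{|w|}f_i(\omega)-\gamma_i|<1/k$ for all
$\omega\in[w]$ and all $i\le k$. For $s\ge0$, a \emph{$(k,s)$-family} is a
finite set $W$ of $k$-good words of a common length such that
\[
\sum_{w\in W}r_w^s\ge1 .
\]
The exponent $s$ is \emph{admissible} if a $(k,s)$-family exists for every
$k\in\N$.
\end{defn}

Thus $0$ is admissible if and only if there is a $k$-good word for every $k$.
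If $s$ is admissible, so is every exponent in $[0,s]$. A $(k,s)$-family $W$
carries the probability vector
\begin{equation}\label{eq:weights}
p_w=\frac{r_w^s}{\sum_{u\in W}r_u^s}\le r_w^s\qquad(w\in W).
\end{equation}

\section{Tools}

Besides Fatou's lemma and the weak law of large numbers for independent,
identically distributed integrable variables, we use two textbook results.
The mass distribution principle \cite[Chapter 4]{Fal} says that
$\dim F\ge t$ if $F\subset\R$ carries a Borel probability measure giving mass
$O(|J|^t)$ to short intervals $J$. Prokhorov's theorem \cite[Section 5]{Bil}
says that a tight set of probability measures on a metric space is relatively
compact in the weak* topology, that is, for convergence against bounded
continuous functions.

\subsection{Bernoulli approximation}

We show how to go from families to measures and back. The first direction is
the usual construction of a Bernoulli measure on blocks, as in
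\cite{IJ,FJLR}. The second is Shannon's argument with typical sequences
\cite[Chapter 3]{CT}.

\begin{prop}\label{prop:tomeasure}
If a $(k,s)$-family exists, then there is an ergodic $\mu\in\M_k$ which uses
only finitely many letters and satisfies $h(\mu)\ge s\lambda(\mu)$. In
particular $h(\mu)$ and $\lambda(\mu)$ are finite and every $f_i$ is
integrable.
\end{prop}

\begin{proof}
Let $W\subset\N^n$ be the family. Let $\nu$ be the law of an infinite
concatenation of independent words with distribution \eqref{eq:weights}, and
put $\mu=\frac1n\sum_{j=0}^{n-1}\nu\circ\sigma^{-j}$. This measure is
invariant. It is ergodic because $\nu$ is ergodic for $\sigma^n$ and
$\mu=\nu$ on $\sigma$-invariant sets. Since the words of $W$ are $k$-good and
$\int f_i\dd\mu=\int A_nf_i\dd\nu$, we have $\mu\in\M_k$.

Under each $\nu\circ\sigma^{-j}$ the first $mn$ letters contain $m-1$
complete independent blocks. By concavity of entropy,
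$H_{mn}(\mu)\ge-(m-1)\sum_Wp_w\log p_w$. Letting $m\to\infty$ and using
\eqref{eq:weights} and Lemma~\ref{lem:dist}(3),
\[
nh(\mu)\ge-\sum_{w\in W}p_w\log p_w\ge-s\sum_{w\in W}p_w\log r_w
\ge s\int S_n\psi\dd\nu=sn\lambda(\mu).\qedhere
\]
\end{proof}

\begin{prop}\label{prop:tofamily}
Let $\mu\in\M_k$. Then a $k$-good word exists. If moreover $h(\mu)<\infty$
and $h(\mu)/\lambda(\mu)>s\ge0$, then a $(k,s)$-family exists.
\end{prop}

\begin{proof}
Let $u_1,u_2,\dots$ be independent random words of length $n$, each equal to
$w$ with probability $\mu[w]$. For $i\le k$, the variables
$\inf_{[u_l]}A_nf_i$ and $\sup_{[u_l]}A_nf_i$ are integrable, with means
within $D_n(f_i)/n$ of $\int f_i\dd\mu$. Fix $n$ so large that, for each
$i\le k$, both means lie in $(\gamma_i-1/k,\gamma_i+1/k)$. On the cylinder of
$v=u_1\cdots u_N$, the function $A_{nN}f_i$ lies between the averages over
$l\le N$ of these two variables. By the law of large numbers, $v$ is $k$-good
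with probability tending to $1$ as $N\to\infty$. This proves the first claim.

Under the additional hypothesis $\lambda(\mu)$ is finite. The variable
$\log(r_{u_l}^s/\mu[u_l])$ is then integrable, and by \eqref{eq:HL} its mean
is
\[
H_n(\mu)-sL_n(\mu)\ge n\big(h(\mu)-s\lambda(\mu)\big)-sD_n .
\]
We may take $n$ so large that this is positive. By the law of large numbers
again, with probability tending to $1$,
\[
r_v^s\ge r_{u_1}^s\cdots r_{u_N}^s\ge2\mu[u_1]\cdots\mu[u_N]=2\,\mathbb P(v),
\]
where $\mathbb P(v)$ is the probability of drawing $v$. So for large $N$
there is a finite set of $k$-good words of length $nN$ which satisfy this
inequality and have total probability at least $1/2$. It is a $(k,s)$-family.
\end{proof}

\subsection{Moran sets}

Building a subset of a level set from better and better blocks is a standard
method \cite{FFW,FLW,JT}. With $(k,s)$-families, the only thing to arrange is
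that $k$ grows slowly.

\begin{thm}\label{thm:moran}
If $s$ is admissible, then $X\ne\emptyset$ and $\dim\Pi(X)\ge s$.
\end{thm}

\begin{proof}
For each $k$ fix a $(k,s)$-family $W_k\subset\N^{n_k}$. As $W_k$ is finite,
there is a constant $B_k$ such that
\[
\frac1{r_w}\le B_k,\qquad
\sum_{j=0}^{n_k-1}|f_i(\sigma^j\omega)-\gamma_i|\le B_k
\qquad(w\in W_k,\ \omega\in[w],\ i\le k).
\]
Let $k(m)$ be the largest $k\le m$ with $B_k\le B_1\sqrt m$. Then
$k(m)\to\infty$. Let $K$ be the set of all infinite concatenations
$u_1u_2\cdots$ with $u_m\in W_{k(m)}$.

We claim that $K\subset X$. Fix $\omega\in K$ and $i\in\N$, and put
$N_m=n_{k(1)}+\dots+n_{k(m)}\ge m$. We have $k(l)\ge i$ for all but finitely
many $l$. So for $N_m\le n<N_{m+1}$, estimating the complete blocks and the
last incomplete one separately,
\[
|S_nf_i(\omega)-n\gamma_i|\le
O(1)+\sum_{l=1}^m\frac{n_{k(l)}}{k(l)}+B_1\sqrt{m+1}=o(N_m).
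\]
This proves the claim.

Choose the blocks $u_m$ independently with the distributions
\eqref{eq:weights}. This defines a probability measure $\nu$ on $K$ with
$\nu[u_1\cdots u_m]\le(r_{u_1}\cdots r_{u_m})^s$. Let $J$ be an interval of
length $\rho\in(0,1)$. Stop each sequence in $K$ at the first $m$ for which
$r_{u_1}\cdots r_{u_m}\le\rho$. Then
$m\le M:=\lceil\log(1/\rho)/\log\xi\rceil$, and the stopped word
$v=u_1\cdots u_m$ satisfies
\[
\nu[v]\le\rho^s,\qquad
|C_v|\ge r_{u_1}\cdots r_{u_m}>\rho\,r_{u_m}\ge\frac{\rho}{B_1\sqrt M}.
\]
No stopped word is a prefix of another, so the intervals $C_v$ have disjoint
interiors. Hence at most $B_1\sqrt M+2$ of them meet $J$, and
\[
\nu(\Pi^{-1}J)\le(B_1\sqrt M+2)\rho^s=O(\rho^t)\qquad\text{for every }t<s .
\]
The mass distribution principle gives $\dim\Pi(K)\ge s$.
\end{proof}

\section{Proof of Theorem \ref{main0}}

It remains to supply the converse of Theorem~\ref{thm:moran}, which is the
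usual covering argument.

\begin{prop}\label{prop:cover}
If $X\ne\emptyset$, then $0$ is admissible. If $s\ge0$ is not admissible,
then $\dim\Pi(X)\le s$.
\end{prop}

\begin{proof}
By \eqref{eq:osc}, for each $\omega\in X$ and each $k$, all sufficiently long
prefixes of $\omega$ are $k$-good. This gives the first claim.

Suppose that there is no $(k,s)$-family, and let $G_n$ be the set of $k$-good
words of length $n$. Then $\sum_{w\in G_n}r_w^s\le1$ for every $n$. For
$t>s$, Lemma~\ref{lem:dist} gives
\[
\sum_{n\ge N}\sum_{w\in G_n}|C_w|^t\le\sum_{n\ge N}e^{tD_n}\xi^{-n(t-s)}
\longrightarrow0\qquad(N\to\infty).
\]
For every $N$ the intervals in this sum cover $\Pi(X)$. So
$\dim\Pi(X)\le t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main0}]
If $\Lambda_\ug\ne\emptyset$, then $0$ is admissible by
Proposition~\ref{prop:cover}. Proposition~\ref{prop:tomeasure} gives measures
$\mu_k\in\M_k$ for which every $f_i$ is integrable. Their vectors of
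integrals lie in $Z_0$ and converge to $\ug$, so $\ug\in Z$.

Now let $\ug\in Z$. Every $\M_k$ is non-empty, so $0$ is admissible by
Proposition~\ref{prop:tofamily}. Let $s^*$ be the supremum of the admissible
exponents. Theorem~\ref{thm:moran} and Proposition~\ref{prop:cover} give
\begin{equation}\label{eq:dim}
\dim\Lambda_\ug=s^* .
\end{equation}
Proposition~\ref{prop:tomeasure} gives $s^*\le\alpha_2(\ug)$, and trivially
$\alpha_2(\ug)\le\alpha_1(\ug)$. Finally, every $s\in[0,\alpha_1(\ug))$ is
admissible by Proposition~\ref{prop:tofamily}, so $\alpha_1(\ug)\le s^*$.
\end{proof}

\section{Proof of Theorem \ref{main}}

In this section every $\phi_i$, and hence every $f_i$, is bounded. By
Lemma~\ref{lem:dist} we have $r_a\le|I_a|\le e^{D_1}r_a$, so $s_\infty$ is
also the exponent of convergence of $\sum_ar_a^s$. The first lemma rests on
the observation, familiar from \cite{FLM,FLMW}, that rare large letters can
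carry dimension without affecting bounded averages.

\begin{lem}\label{lem:free}
If $\ug\in Z$, then every $s\in[0,s_\infty)$ is admissible.
\end{lem}

\begin{proof}
Fix $k$. By Proposition~\ref{prop:tofamily} there is a $2k$-good word $u$.
As $f_1,\dots,f_k$ are bounded, there is an $N$ such that $u^Na$ is $k$-good
for every letter $a\in\N$, where $u^N$ is $u$ repeated $N$ times. Since
\[
\sum_{a\in\N}r_{u^Na}^s\ge r_u^{Ns}\sum_{a\in\N}r_a^s=\infty,
\]
finitely many of these words form a $(k,s)$-family.
\end{proof}

Above $s_\infty$ we have compactness. The next proposition takes the place of
\cite[Section 6]{FJLR} and is proved in the next section.

\begin{prop}\label{prop:compact}
For $s>s_\infty$, the set $\K_s$ of invariant probability measures on
$\Sigma$ with $\lambda(\mu)<\infty$ and $h(\mu)\ge s\lambda(\mu)$ is weak*
compact, and its elements have finite entropy.
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
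Let $\ug\in Z$ and $d=\dim\Lambda_\ug$. By \eqref{eq:dim} and
Lemma~\ref{lem:free} we have $d\ge s_\infty$, and by Theorem~\ref{main0} we
have $d=\alpha_1(\ug)\ge\alpha_3(\ug)$. It is therefore enough to show that
$d>s_\infty$ implies $\ug\in Z_0$ and $\alpha_3(\ug)\ge d$.

Take $s_k\in(s_\infty,d)$ increasing to $d$. Each $s_k$ is admissible by
\eqref{eq:dim}. The decreasing sets
\[
\Big\{\mu\in\K_{s_k}:\Big|\int f_i\dd\mu-\gamma_i\Big|\le\frac1k
\text{ for all }i\le k\Big\},\qquad k\in\N,
\]
are non-empty by Proposition~\ref{prop:tomeasure}. They are compact by
Proposition~\ref{prop:compact}, because the $f_i$ are bounded and continuous.
So they have a common element $\mu$. It has finite entropy, it satisfies
$\int f_i\dd\mu=\gamma_i$ for all $i$, and $h(\mu)/\lambda(\mu)\ge d$.
\end{proof}

\section{Proof of Proposition \ref{prop:compact}}

The argument is modelled on the classical proof that specific relative
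entropy has compact level sets; see \cite[Chapter 15]{Geo}. Fix
$t\in(s_\infty,s)$ and put $Q=\sum_ar_a^t<\infty$. Since $\log x\le x$,
\begin{equation}\label{eq:term}
p\log\frac cp\le c\qquad(p\ge0,\ c>0),
\end{equation}
where the left side is $0$ at $p=0$. Taking $p=\mu[a]$ and $c=r_a^t$ and
summing over $a$ gives
\begin{equation}\label{eq:H1}
H_1(\mu)\le tL_1(\mu)+Q .
\end{equation}
So a measure with finite Lyapunov exponent has finite entropy. By
\eqref{eq:HL}, an invariant measure $\mu$ belongs to $\K_s$ if and only if
$L_1(\mu)<\infty$ and
\begin{equation}\label{eq:level}
\sum_{|w|=n}\mu[w]\log\frac{r_w^s}{\mu[w]}=H_n(\mu)-sL_n(\mu)\ge-sD_n
\qquad\text{for all }n .
\end{equation}
(For the ``if'' part, divide by $n$ and let $n\to\infty$.)

\emph{The set $\K_s$ is tight.} Combining \eqref{eq:H1} with
\eqref{eq:level} for $n=1$, we get
\[
L_1(\mu)\le R:=\frac{Q+sD_1}{s-t}\qquad(\mu\in\K_s).
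\]
As $r_a\to0$, Markov's inequality shows that $\mu\{\omega_1>q\}\to0$ as
$q\to\infty$, uniformly on $\K_s$. Given $\varepsilon>0$, invariance lets us
choose $q_j$ with $\mu\{\omega_j>q_j\}\le\varepsilon2^{-j}$ for all
$\mu\in\K_s$. The compact set $\prod_j\{1,\dots,q_j\}$ then has measure at
least $1-\varepsilon$.

\emph{The set $\K_s$ is closed.} Let $\mu_j\in\K_s$ converge to $\mu$. Then
$\mu$ is invariant, and $\mu_j[w]\to\mu[w]$ for every $w$ because cylinders
are open and closed. Fatou's lemma gives $L_1(\mu)\le R$. For fixed $n$, the
terms of the sum in \eqref{eq:level} for $\mu_j$ converge to those for $\mu$.
By \eqref{eq:term} they are bounded above by $r_w^s$, and
$\sum_{|w|=n}r_w^s\le(e^{sD_1}Q)^n<\infty$ by Lemma~\ref{lem:dist}(2). So
Fatou's lemma applies again and gives
\[
H_n(\mu)-sL_n(\mu)\ge\limsup_{j\to\infty}\big(H_n(\mu_j)-sL_n(\mu_j)\big)
\ge-sD_n .
\]
Hence $\mu\in\K_s$, and Prokhorov's theorem finishes the proof. \qed

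\section{Examples}

Two known examples show the roles of $s_\infty$ and of boundedness.

\subsection{Frequency of digits}
Let $f_i$ be the indicator function of $[i]$, and let $\gamma_i\ge0$ with
$\sum_i\gamma_i<1$. The Bernoulli measure with weights
$\gamma_1,\dots,\gamma_k,1-\sum_{i\le k}\gamma_i$ has the right first $k$
integrals, so $\ug\in Z$. But $\sum_i\mu[i]=1$ for every probability measure,
so $\ug\notin Z_0$. Thus $\dim\Lambda_\ug=s_\infty$, as in
\cite{FLM,FLMW,FJLR}. All of this dimension comes from the free letter in
Lemma~\ref{lem:free}.

\subsection{An unbounded potential}
Let $f_i(\omega)=\omega_1$ and $\gamma_i=1$ for all $i$. The fixed point
$111\cdots$ shows that $\ug\in Z_0$. If $\mu\in\M_k$, the first letter has
mean less than $1+1/k$. Its entropy is then at most that of the geometric
distribution with mean $1+1/k$, which tends to $0$ as $k\to\infty$. Since
$\lambda(\mu)\ge\log\xi$, Theorem~\ref{main0} gives $\dim\Lambda_\ug=0$,
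whatever the value of $s_\infty$. So boundedness cannot be dropped from
Theorem~\ref{main}.

\begin{thebibliography}{FLMW10}

\bibitem[Bes35]{Bes}
A.~S. Besicovitch, \emph{On the sum of digits of real numbers represented in
the dyadic system}, Math. Ann. \textbf{110} (1935), 321--330.

\bibitem[Bil99]{Bil}
P.~Billingsley, \emph{Convergence of probability measures}, 2nd ed., Wiley,
1999.

\bibitem[BS01]{BS}
L.~Barreira and B.~Saussol, \emph{Variational principles and mixed
multifractal spectra}, Trans. Amer. Math. Soc. \textbf{353} (2001),
3919--3944.

\bibitem[CT06]{CT}
T.~M. Cover and J.~A. Thomas, \emph{Elements of information theory}, 2nd ed.,
Wiley, 2006.

\bibitem[Egg49]{Egg}
H.~G. Eggleston, \emph{The fractional dimension of a set defined by decimal
properties}, Quart. J. Math. Oxford Ser. \textbf{20} (1949), 31--36.

\bibitem[Fal03]{Fal}
K.~Falconer, \emph{Fractal geometry: mathematical foundations and
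applications}, 2nd ed., Wiley, 2003.

\bibitem[FFW01]{FFW}
A.-H. Fan, D.-J. Feng, and J.~Wu, \emph{Recurrence, dimension and entropy},
J. London Math. Soc. (2) \textbf{64} (2001), 229--244.

\bibitem[FJLR15]{FJLR}
A.-H. Fan, T.~Jordan, L.~Liao, and M.~Rams, \emph{Multifractal analysis for
expanding interval maps with infinitely many branches}, Trans. Amer. Math.
Soc. \textbf{367} (2015), 1847--1870. Numbering follows arXiv:1110.2856.

\bibitem[FLM10]{FLM}
A.-H. Fan, L.~Liao, and J.-H. Ma, \emph{On the frequency of partial quotients
of regular continued fractions}, Math. Proc. Cambridge Philos. Soc.
\textbf{148} (2010), 179--192.

\bibitem[FLMW10]{FLMW}
A.-H. Fan, L.~Liao, J.-H. Ma, and B.-W. Wang, \emph{Dimension of
Besicovitch--Eggleston sets in countable symbolic space}, Nonlinearity
\textbf{23} (2010), 1185--1197.

\bibitem[FLW02]{FLW}
D.-J. Feng, K.-S. Lau, and J.~Wu, \emph{Ergodic limits on the conformal
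repellers}, Adv. Math. \textbf{169} (2002), 58--91.

\bibitem[Geo11]{Geo}
H.-O. Georgii, \emph{Gibbs measures and phase transitions}, 2nd ed.,
de Gruyter, 2011.

\bibitem[GR09]{GR}
K.~Gelfert and M.~Rams, \emph{The Lyapunov spectrum of some parabolic
systems}, Ergodic Theory Dynam. Systems \textbf{29} (2009), 919--940.

\bibitem[IJ15]{IJ}
G.~Iommi and T.~Jordan, \emph{Multifractal analysis of Birkhoff averages for
countable Markov maps}, Ergodic Theory Dynam. Systems \textbf{35} (2015);
arXiv:1003.2979.

\bibitem[ITV19]{ITV}
G.~Iommi, M.~Todd, and A.~Velozo, \emph{Escape of entropy for countable
Markov shifts}, arXiv:1908.10741.

\bibitem[JT20]{JT}
J.~Jaerisch and H.~Takahasi, \emph{Mixed multifractal spectra of Birkhoff
averages for non-uniformly expanding one-dimensional Markov maps with
countably many branches}, arXiv:2004.04347.

\bibitem[KR12]{KR}
A.~K\"aenm\"aki and H.~W.~J. Reeve, \emph{Multifractal analysis of Birkhoff
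averages for typical infinitely generated self-affine sets}, arXiv:1212.5820.

\bibitem[Ols03]{Ols}
L.~Olsen, \emph{Multifractal analysis of divergence points of deformed
measure theoretical Birkhoff averages}, J. Math. Pures Appl. (9) \textbf{82}
(2003), 1591--1649.

\bibitem[Ree11]{Ree}
H.~W.~J. Reeve, \emph{Infinite non-conformal iterated function systems},
arXiv:1105.3137.

\bibitem[Rus22]{Rus}
T.~Rush, \emph{Multifractal analysis for Markov interval maps with countably
many branches}, arXiv:2203.06033.

\end{thebibliography}
\end{document}
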